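\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Fgot}{\mathfrak F}
\newcommand{\rs}{\mathsf r}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dem}{\noindent{\bf Proof}\ }
\newcommand{\fin}{\hfill$\Box$}

\title{On Wilton's sums along sequences of low complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\sc Abstract}\end{center}
\begin{quote}{\footnotesize
We show that the coefficients of a cusp form are orthogonal, with a power saving, to every bounded sequence having $O(H^\kappa)$ blocks of length $H$, where $\kappa<3/2$. The same holds for the divisor function, up to an explicit main term. This extends Wilton's work from rotations to all interval exchanges and primitive substitutions. We deduce a power saving for Hecke eigenvalues at primes, twisted by the Rudin--Shapiro sequence.}
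\end{quote}

\begin{center}{\sc Keywords}\end{center}
\begin{quote}{\footnotesize
Divisor function, cusp forms, word complexity, interval exchanges, shifted convolutions\\
MSC classification: 11N37 (11F30, 11L07, 37B10)}
\end{quote}

\section{Introduction}

Write $e(x)=e^{2\pi ix}$, let $\tau$ be the divisor function, and fix a holomorphic cusp form
\[
f(z)=\sum_{n\ge1}\lambda(n)n^{(k-1)/2}e(nz)
\]
of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$. In 1929 and 1933, Wilton obtained the following results (the first for Ramanujan's form, by an argument that applies to any $f$).

\begin{prop}[\cite{W29}, \cite{W33}]\label{wilton}
Uniformly for real $x$ and $v\ge2$, we have $\sum_{n\le v}\lambda(n)e(nx)\ll v^{1/2}\log v$. If $x$ is irrational, with convergents $p_j/q_j$, the real and imaginary parts of $\sum\tau(n)e(nx)/n$ converge if and only if $\sum(\log q_{j+1})^2/q_j$ and $\sum(-1)^j(\log q_{j+1})/q_j$, respectively, converge.
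\end{prop}

Both statements come from modularity in the variable $x$. The second rests on an approximate functional equation, which Balazard and Martin \cite{BM} made explicit and sharpened.

The sequence $e(nx)$ is observed along an orbit of a rotation. We ask what remains of Proposition \ref{wilton} for other deterministic systems, such as interval exchanges, where no functional equation is known. We shall see that a purely combinatorial hypothesis suffices.

Let $u=(u_n)_{n\ge1}$ be a complex sequence with $|u_n|\le1$. Its \emph{blocks} of length $H$ are the vectors $(u_{m+1},\dots,u_{m+H})$, $m\ge0$. Let $p_u(H)$ be the number of these blocks, counted up to multiplication by complex numbers of modulus $1$. This number is at most the usual word complexity, and it does not change when $u_n$ is multiplied by $e(nx)$. Our hypothesis is
\begin{equation}\label{hyp}
p_u(H)\le CH^\kappa\quad(H\ge1),\qquad\text{where } 1\le\kappa<3/2 .
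\end{equation}
We put
\[
\delta=\min\Big(\frac{3-2\kappa}{4\kappa+6},\ \frac{2-\kappa}{8\kappa+4}\Big),
\]
so that $0<\delta\le1/12$, with equality for $\kappa=1$. Given $0<\theta\le2\delta$, let $n_q$ be the least power of $2$ such that $n_q^\theta\ge q$, and set
\[
L_q(\xi)=\log(\xi/q^2)+2\gamma,\qquad
\tau^\sharp(n)=\sum_{q\,:\,n_q\le n}\frac{c_q(n)}qL_q(n).
\]
Here $c_q$ is Ramanujan's sum and $\gamma$ is Euler's constant. Our main result is the following.

\begin{prop}\label{main}
Assume \eqref{hyp}. For $x\in\R$, $v\ge1$ and $\eps>0$, we have
\begin{align}
\sum_{n\le v}\lambda(n)u_ne(nx)&\ll C^{1/2}v^{1-\delta+\eps},\label{mainf}\\
\sum_{n\le v}\big(\tau(n)-\tau^\sharp(n)\big)u_ne(nx)&\ll C^{1/2}v^{1-\theta/2+\eps}.\label{maint}
\end{align}
The implied constants depend only on $f$, $\kappa$, $\theta$ and $\eps$.
\end{prop}

Wilton's bound alone cannot give \eqref{mainf}. Indeed, let $\rs(n)$ be the Rudin--Shapiro sequence, equal to $1$ or $-1$ according as $11$ occurs an even or odd number of times in the binary expansion of $n$. It satisfies Wilton's bound and has linear complexity, yet it correlates with itself.

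We give three consequences. The first takes the place of the approximate functional equation.

\begin{prop}\label{series}
Assume \eqref{hyp}. There is a function $\Fgot_u$ on $\R/\mathbb Z$, H\"older continuous of every order less than $\theta/2$, such that, uniformly for $x\in\R$ and $v\ge1$,
\begin{multline}\label{eqn}
\sum_{n\le v}\frac{\tau(n)}nu_ne(nx)-\sum_{q\ge1}\frac1q\sum_{\substack{a\bmod q\\(a,q)=1}}\ \sum_{n_q\le n\le v}\frac{L_q(n)}n\,u_n\,e\big(n(x+a/q)\big)\\
=\Fgot_u(x)+O(v^{-\theta/2+\eps}).
\end{multline}
Thus $\sum\tau(n)u_ne(nx)/n$ converges if and only if the triple sum has a limit as $v\to\infty$. If moreover $\sup_x|\sum_{n\le v}u_ne(nx)|\ll v^{1-\eta}$ for some $\eta>0$, the series converges uniformly on $\R$.
\end{prop}

\begin{prop}\label{iet}
Let $S$ be any exchange of $d$ subintervals of $[0,1[$, and let $F$ be right continuous and of bounded variation on $[0,1[$. Uniformly in $S$, in $\omega\in[0,1[$ and in $x\in\R$, we have
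\[
\sum_{n\le v}\lambda(n)F(S^n\omega)e(nx)\ll_{f,\eps}d^{1/2}\big(|F(0)|+\operatorname{Var}F\big)\,v^{11/12+\eps}.
\]
The same bound holds with $\tau-\tau^\sharp$ in place of $\lambda$, for $\theta=1/6$.
\end{prop}

The exponent $11/12$ also applies to all automatic sequences and all fixed points of primitive substitutions, since these have linear complexity (\cite{AS}, chapter 10).

\begin{prop}\label{primes}
Suppose that $f$ is a Hecke eigenform with $\lambda(1)=1$. There is an absolute constant $c>0$ such that, uniformly in $x\in\R$,
\[
\sum_{p\le X}\lambda(p)\rs(p)e(px)\ll_f X^{1-c}.
\]
\end{prop}

The closest earlier work known to us is that of Drappeau and M\"ullner \cite{DM}, who use the structure of the automaton to reduce sums against automatic sequences to two-point correlations. Grouping equal blocks is a familiar device in the study of Sarnak's conjecture; see Huang, Wang and Ye \cite{HWY}. For the Liouville function, Frantzikinakis and Host \cite{FH} treat linear complexity and McNamara \cite{McN} subquadratic complexity, with logarithmic averages and without a rate. Cafferata, Perelli and Zaccagnini \cite{CPZ} adapt the Bourgain--Sarnak--Ziegler criterion to modular coefficients, which gives savings of logarithmic size. Proposition \ref{primes} is a hybrid of the problems solved by Fouvry and Ganguly \cite{FG} and by Mauduit and Rivat \cite{MR}, and it uses the bilinear estimate of the latter.

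One would like a power saving for every sequence of polynomial complexity, and we do not obtain this. Our limit $3/2$ is the reciprocal of the exponent $2/3$ in the binary additive divisor problem. We do not claim that $\delta$ is optimal.

\smallskip

The argument runs as follows. Under \eqref{hyp}, most blocks of $u$ near $N$, of length a little over $N^{2/3}$, occur many times. We have no control over the distances between these occurrences. We therefore show in \S\ref{secwin} that \emph{any} two such blocks of $\lambda$ are almost orthogonal, and likewise for the divisor function once its main term is removed. This uses the classical spectral method of Good \cite{G} and Motohashi \cite{M94}, prepared in \S\S\ref{secback}--\ref{secaux}. We give the details because the shift may be much larger than the block. In that range, the bound stated for Maass forms in \cite{BJN}, Theorem 5, requires blocks longer than $N^{3/4}$. Proposition \ref{main} is proved in \S\ref{secmain}, and its consequences in \S\S\ref{seccons}--\ref{secprimes}.

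The number $\eps>0$ is arbitrarily small and may vary from line to line. We use Iverson's bracket $[\,\cdot\,]$, and the bounds $\tau(n)\ll n^\eps$ and $\lambda(n)\ll n^\eps$ (Deligne).

\section{Background on Maass forms and the divisor function}\label{secback}

\subsection{Three mean values}

Let $(\varphi_j)$ be an orthonormal basis of Hecke--Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$, with spectral parameters $t_j>0$, Hecke eigenvalues $\lambda_j(n)$, and expansions
\[
\varphi_j(x+iy)=\sqrt y\sum_{n\ne0}\rho_j(n)K_{it_j}(2\pi|n|y)e(nx).
\]
Put $\alpha_j=|\rho_j(1)|^2/\cosh\pi t_j$. For $\ell\ge1$, the corresponding coefficient $\rho(\ell,t)$ of the Eisenstein series $E(\cdot,\frac12+it)$ satisfies $\rho(\ell,t)\ll\tau(\ell)e^{\pi|t|/2}\log(2+|t|)$. Write
\[
\Psi=y^k|f|^2,\qquad \beta_j=\langle\Psi,\varphi_j\rangle,\qquad \beta(t)=\langle\Psi,E(\cdot,\tfrac12+it)\rangle .
\]
For $K\ge1$ and $\ell\ge1$ we have
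\begin{gather}
\sum_{t_j\le K}\alpha_j\lambda_j(\ell)^2\ll K^2+\ell^{1/2+\eps},\label{kuz}\\
\sum_{t_j\le K}|\beta_j|^2e^{\pi t_j}+\int_{-K}^K|\beta(t)|^2e^{\pi|t|}dt\ll K^{2k},\label{good}\\
\sum_{t_j\le K}\alpha_jL(\tfrac12,\varphi_j)^4\ll K^{2+\eps}.\label{four}
\end{gather}
See Kuznetsov \cite{K}, Good \cite{G}, and \cite{M97}, chapter 3, respectively.

\subsection{Motohashi's formula}

Let $W$ be real, smooth and compactly supported in $]0,\infty[$, and let $\ell\ge1$. For $1\le Q\le\infty$, put
\[
M_Q=\sum_{q\le Q}\frac{c_q(\ell)}{q^2}\int W(\xi)L_q(\xi)L_q(\xi+\ell)\,d\xi .
\]
We shall constantly use the variable $r>0$ defined by
\begin{equation}\label{change}
\cosh r=1+2\xi/\ell,\qquad\text{so that}\qquad \frac{d\xi}{dr}=\frac\ell2\sinh r=\sqrt{\xi(\xi+\ell)} .
\end{equation}
For $\Re\nu\ge0$ and real $t\neq0$, set
\[
\Xi(\nu)=\int W(\xi)\int_r^\infty\frac{e^{-\nu r'}\,dr'}{\sqrt{2\cosh r'-2\cosh r}}\,d\xi,\qquad
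\Theta(t)=\Re\Big(\Big(1+\frac i{\sinh\pi t}\Big)\Xi(it)\Big).
\]
Theorem 3 of \cite{M94} states that
\begin{multline}\label{moto}
\ell^{1/2}\Big(\sum_n\tau(n)\tau(n+\ell)W(n)-M_\infty\Big)=A_1\sum_j\alpha_j\lambda_j(\ell)L(\tfrac12,\varphi_j)^2\Theta(t_j)\\
+A_2\int_\R\frac{\sigma_{2it}(\ell)}{\ell^{it}}\frac{|\zeta(\frac12+it)|^4}{|\zeta(1+2it)|^2}\Theta(t)\,dt+A_3\sum_{j\ge6}\pm h_j(\ell)\,\Xi(j-\tfrac12).
\end{multline}
Here $A_1,A_2,A_3$ are absolute constants, and $h_j(\ell)$ is the sum of $\lambda_g(\ell)L(\frac12,g)^2/L(1,\mathrm{sym}^2g)$ over the normalized eigenforms $g$ of weight $2j$. The standard bounds give $h_j(\ell)\ll j^{O(1)}\tau(\ell)$.

We have written Motohashi's hypergeometric kernel through the usual integral for the Legendre function $Q_{\nu-1/2}(\cosh r)$. We have also written his main term as in \cite{DFI}, by means of the identity $\sum_qc_q(\ell)q^{-s}=\sigma_{1-s}(\ell)/\zeta(s)$.

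\subsection{The divisor function at rational points}

For $(a,q)=1$ and $q\le\sqrt X$, $X\ge2$, we have the classical estimate
\begin{equation}\label{rat}
\sum_{n\le X}\tau(n)e(an/q)=\frac1q\int_0^XL_q(\xi)\,d\xi+O(X^{1/2}\log X).
\end{equation}
Indeed, the left side is $2\sum_{d\le\sqrt X}\sum_{d<m\le X/d}e(adm/q)+O(\sqrt X)$. The multiples $d$ of $q$ give the main term up to $O(\sqrt X)$. For the other $d$, the inner sum is $O(\|ad/q\|^{-1})$, where $\|\cdot\|$ is the distance to $\mathbb Z$.

\section{Auxiliary results on two integral transforms}\label{secaux}

A single oscillatory integral will serve for both $\tau$ and $\lambda$.

\begin{prop}\label{osc}
Let $\mu>-1$ and $R,T\ge1$. Let $G(r,s)$ be smooth on $\R\times[0,\infty[$ and zero for $r$ outside an interval of length $1/T$. Suppose that $\partial_r^i\partial_s^jG\ll_{i,j}T^ie^{-s/R}$ for all $i,j\ge0$. Then, for real $t$,
\[
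\int_\R\int_0^\infty G(r,s)(1-e^{-s})^\mu e^{it(r\pm s)}\,ds\,dr\ll_\mu\frac RT\,(1+|t|)^{-\mu-1}\Big(1+\frac{|t|}T\Big)^{-2}.
\]
\end{prop}
\dem
If $|t|>T$, two integrations by parts in $r$ gain a factor $(T/|t|)^2$ and replace $G$ by $T^{-2}\partial_r^2G$, which satisfies the same hypotheses. It is therefore enough to bound the inner integral by $O(R(1+|t|)^{-\mu-1})$. This is immediate for $|t|\le2$.

For $|t|>2$, split the inner integral smoothly into parts supported in $s\le2/|t|$ and in $s\ge1/|t|$. The first part is $O(|t|^{-\mu-1})$. In the second, integrate by parts $j$ times, with $j>\mu+1$. The $j$th derivative of the amplitude is $O(s^{\mu-j})$ for $s\le1$ and $O(e^{-s/R})$ for $s\ge1$. This part is thus $\ll|t|^{-j}(|t|^{j-\mu-1}+R)$.\fin

\smallskip

The analogue of \eqref{moto} for $f$ is known (cf. \cite{JM}, Lemma 4). We derive it in the form that we need.

\begin{prop}\label{sumf}
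Let $\mu=k-3/2$ and $\ell\ge1$. There is a complex Radon measure $m_\ell$ on $\R$, satisfying
\begin{equation}\label{mass}
|m_\ell|([-K,K])\ll K^k(K+\ell^{1/4+\eps})\qquad(K\ge1),
\end{equation}
such that, for every smooth $g$ compactly supported in $]1,\infty[$,
\begin{equation}\label{form}
\sum_{n\ge1}\overline{\lambda(n)}\lambda(n+\ell)\big(n(n+\ell)\big)^{(k-1)/2}g(1+2n/\ell)=\ell^{k-1/2}\int\mathcal Ag(t)\,dm_\ell(t),
\end{equation}
where
\[
\mathcal Ag(t)=\int_\R e^{itr'}\int_{\cosh r'}^\infty g(z)(z-\cosh r')^\mu\,dz\,dr'.
\]
\end{prop}
\dem
Let $m$ be the measure with masses $\beta_j\rho_j(\ell)$ at the points $t_j$ and with density $\beta(t)\rho(\ell,t)/4\pi$. It satisfies \eqref{mass}, by \eqref{kuz}, \eqref{good}, the bound for $\rho(\ell,t)$ and Cauchy's inequality. Taking the $\ell$th Fourier coefficient in the spectral expansion of $\Psi$, we find
\[
y^k\sum_{n\ge1}\overline{\lambda(n)}\lambda(n+\ell)\big(n(n+\ell)\big)^{(k-1)/2}e^{-2\pi(2n+\ell)y}=\sqrt y\int K_{it}(2\pi\ell y)\,dm(t).
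\]
For $g(z)=e^{-Yz}$ with $Y>0$, we have $\mathcal Ag(t)=2\Gamma(k-\frac12)Y^{1/2-k}K_{it}(Y)$. On taking $Y=2\pi\ell y$, we see that \eqref{form} holds for these exponentials, with
\[
m_\ell=\frac{(2\pi)^{k-1/2}}{2\Gamma(k-\frac12)}\,m .
\]

Now consider the norm $\|g\|_*=\max_{j\le k+3}\sup_{z\ge1}e^z|g^{(j)}(z)|$. For fixed $\ell$, the left side of \eqref{form} is continuous for this norm. So is the right side, since integration by parts in $r'$ gives $\mathcal Ag(t)\ll\|g\|_*(1+|t|)^{-k-3}$.

Finally, a compactly supported $g$ can be written $e^{-z}P(e^{-z})$, with $P$ smooth on $[0,1/e]$. Approximating $P$ by polynomials in $C^{k+3}$ approximates $g$, for $\|\cdot\|_*$, by linear combinations of exponentials.\fin

\section{Correlations in short intervals}\label{secwin}

Fix a smooth function $w\ge0$, compactly supported in $]0,1[$, with integral $1$. In this section $N\ge2$, $H$, $m$ and $\ell$ are integers with
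\[
1\le H\le N,\qquad N\le m<m+\ell<2N,
\]
and we put
\[
W(\xi)=w\Big(\frac{\xi-m}H\Big),\qquad \mathcal E=NH^{-1/2}+N^{1/4}H^{1/2}.
\]

\begin{prop}\label{win}
Uniformly in these parameters,
\begin{align}
\sum_n\overline{\lambda(n)}\lambda(n+\ell)W(n)&\ll N^\eps\mathcal E,\label{winf}\\
\sum_n\tau(n)\tau(n+\ell)W(n)&=M_\infty+O(N^\eps\mathcal E).\label{wint}
\end{align}
\end{prop}
\dem
Put $T=N/H$ and use the variable $r$ of \eqref{change}. On the support of $W$ we have $\cosh r\ge3$, hence $r>3/2$ and $e^r\asymp N/\ell$. We also have $d\xi/dr\ge N$ there, and every derivative of $\xi$ is $O(N)$. As a function of $r$, the weight $W$ is therefore supported in an interval of length $1/T$, and its $i$th derivative is $O(T^i)$.

Both errors will be bounded by
\begin{equation}\label{dyad}
\frac{N^{1/2+\eps}}T\sum_{K=1,2,4,\dots}K^{1/2+\eps}(K+N^{1/4})\Big(1+\frac KT\Big)^{-2},
\end{equation}
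which is $\ll N^{1/2+\eps}(T^{1/2}+N^{1/4}T^{-1/2})=N^\eps\mathcal E$.

\smallskip

For \eqref{winf}, apply Proposition \ref{sumf} with $g(\cosh r)=W(\xi)(\frac\ell2\sinh r)^{1-k}$. Then
\[
\mathcal Ag(t)=\int g(\cosh r)\sinh r\int_{-r}^r(\cosh r-\cosh r')^\mu e^{itr'}dr'\,dr .
\]
Choose a smooth $\chi$, zero on $]-\infty,-1]$, with $\chi(r')+\chi(-r')=1$. Insert this partition of unity, change $r'$ to $-r'$ in its second term, and put $r'=r-s$. Since
\[
\cosh r-\cosh(r-s)=\tfrac12e^r(1-e^{-s})(1-e^{s-2r}),
\]
we obtain
\[
\ell^{k-1/2}\mathcal Ag(t)=N^{1/2}\sum_\pm\iint G(r,s)(1-e^{-s})^\mu e^{\pm it(r-s)}ds\,dr,
\]
where
\[
G(r,s)=(2\ell/N)^{1/2}\,W(\xi)(\sinh r)^{2-k}e^{\mu r}\chi(r-s)(1-e^{s-2r})^\mu .
\]
On the support of $G$ we have $s\le r+1\ll\log N$ and $s-2r\le-1/2$. Moreover $(\sinh r)^{2-k}e^{\mu r}\asymp(N/\ell)^{1/2}$. Proposition \ref{osc} therefore applies with $R=\log 3N$, and gives
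\[
\ell^{k-1/2}\mathcal Ag(t)\ll\frac{N^{1/2+\eps}}T(1+|t|)^{1/2-k}\Big(1+\frac{|t|}T\Big)^{-2}.
\]
By \eqref{mass}, the right side of \eqref{form} is bounded by \eqref{dyad}.

\smallskip

For \eqref{wint}, we use the identity
\[
2\cosh(r+s)-2\cosh r=e^{r+s}(1-e^{-s})(1-e^{-2r-s}).
\]
It gives
\[
\ell^{-1/2}\,\Xi(\nu)=N^{1/2}\iint G(r,s)(1-e^{-s})^{-1/2}e^{-\nu(r+s)}ds\,dr,
\]
where now
\[
G(r,s)=\tfrac12(\ell/N)^{1/2}\,W(\xi)\,e^{-(r+s)/2}(1-e^{-2r-s})^{-1/2}\sinh r .
\]
Proposition \ref{osc}, with $R=2$ and exponent $-1/2$, yields
\[
\ell^{-1/2}\,\Xi(it)\ll\frac{N^{1/2}}T(1+|t|)^{-1/2}\Big(1+\frac{|t|}T\Big)^{-2}.
\]
By \eqref{kuz} and \eqref{four}, we have $\sum_{t_j\le K}\alpha_j|\lambda_j(\ell)|L(\frac12,\varphi_j)^2\ll K^{1+\eps}(K+\ell^{1/4+\eps})$. So the Maass forms in \eqref{moto} contribute at most \eqref{dyad}.

The same is true of the integral in \eqref{moto}. Here we use $\int_{-K}^K|\zeta(\frac12+it)|^4dt\ll K^{1+\eps}$ and $1/\zeta(1+2it)\ll\log(2+|t|)$, and note that the zero of $|\zeta(1+2it)|^{-2}$ at $t=0$ absorbs the pole of $1/\sinh\pi t$.

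Lastly, $\ell^{-1/2}\Xi(j-\frac12)\ll N^{1/2}T^{-1}e^{-j}$, since $r>1$. The holomorphic forms thus contribute $O(N^{1/2+\eps}/T)$.\fin

\smallskip

We now remove the main term. Put $\tau_Q(n)=\sum_{q\le Q}c_q(n)L_q(n)/q$.

\begin{prop}\label{bal}
Let $1\le Q\le N^{1/4}$ and $b=\tau-\tau_Q$. Then $b(n)\ll N^\eps$ for $n\le3N$, and
\[
\sum_nb(n)b(n+\ell)W(n)\ll N^\eps\big(\mathcal E+H/Q+QN^{1/2}\big).
\]
\end{prop}
\dem
The first assertion follows from $|c_q(n)|\le(q,n)$.

Next, \eqref{rat} remains true with $\tau_Q$ in place of $\tau$, for $q\le Q$ and $N\le X\le3N$. To see this, expand $\tau_Q$ over the reduced fractions $a'/q'$ with $q'\le Q$. The fraction $-a/q$ gives the main term. By partial summation, the others contribute
\[
\ll\log N\sum_{a'/q'\not\equiv-a/q}\frac1{q'}\Big\|\frac aq+\frac{a'}{q'}\Big\|^{-1}\ll\log N\sum_{q'\le Q}(q+\log q')\ll Q^2\log N .
\]

Consider the sum of $\tau(n)\tau_Q(n+\ell)W(n)$. We expand $\tau_Q$ in the same way and apply \eqref{rat} by partial summation. The weights $L_q(\xi+\ell)W(\xi)$ have total variation $O(\log N)$, so the result is $M_Q+O(QN^{1/2+\eps})$. The sums of $\tau_Q(n)\tau(n+\ell)W(n)$ and of $\tau_Q(n)\tau_Q(n+\ell)W(n)$ are evaluated likewise, with the same result.

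By \eqref{wint}, the sum in the statement is therefore $M_\infty-M_Q+O\big(N^\eps(\mathcal E+QN^{1/2})\big)$. It remains to observe that
\[
M_\infty-M_Q\ll H\sum_{q>Q}\frac{(q,\ell)}{q^2}\log^2(Nq)\ll N^\eps H/Q .\tag*{$\Box$}
\]

\section{Proof of Proposition \ref{main}}\label{secmain}

Complexity enters only through the following inequality.

\begin{prop}\label{rep}
Let $H\le N$ be integers, with $H$ large enough in terms of $w$. Suppose that $|b(n)|\le B$ for $N\le n\le3N$, and that
\[
\Big|\sum_hw(h/H)\,b(m+h)\overline{b(m'+h)}\Big|\le D\qquad(N\le m<m'<2N).
\]
Then, for every sequence $u$ bounded by $1$ and for $N\le v<2N$,
\[
\sum_{N\le n\le v}b(n)u_n\ll BH+B\big(Np_u(H)\big)^{1/2}+N(D/H)^{1/2}.
\]
\end{prop}
\dem
Give $\mathbb C^H$ the positive semidefinite form $\langle y,y'\rangle=\sum_hw(h/H)y_h\overline{y'_h}$, and put $Z=\sum_hw(h/H)\asymp H$. Write $\mathbf b_m=(b(m+h))_{1\le h\le H}$, and define $\mathbf u_m$ similarly. Shifting the range of summation by $h\le H$ changes our sum by $O(BH)$. Averaging over $h$, we get
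\[
\sum_{N\le n\le v}b(n)u_n=\frac1Z\sum_{N\le m\le v}\langle\mathbf b_m,\overline{\mathbf u_m}\rangle+O(BH).
\]

Divide the integers $m\in[N,v]$ into at most $p_u(H)$ classes $\mathcal M_j$, such that $\mathbf u_m=z_m\mathbf y_j$ for $m\in\mathcal M_j$, where $|z_m|=1$ and $\mathbf y_j$ is a block of $u$. Let $R_j=\#\mathcal M_j$. The seminorm of $\mathbf y_j$ is at most $Z^{1/2}$. Expanding the square, we also have
\[
\Big\|\sum_{m\in\mathcal M_j}z_m\mathbf b_m\Big\|^2\le R_jZB^2+R_j^2D .
\]
By Cauchy's inequality, the class $\mathcal M_j$ contributes at most $BR_j^{1/2}+R_j(D/Z)^{1/2}$. We conclude by noting that $\sum_jR_j\le N$ and $\sum_jR_j^{1/2}\le(Np_u(H))^{1/2}$.\fin

\smallskip

Combining Proposition \ref{rep} with \eqref{winf}, we obtain, for any $u$ bounded by $1$ and $N\le v<2N$,
\begin{equation}\label{finite}
\sum_{N\le n\le v}\lambda(n)u_n\ll N^\eps\Big(H+\big(Np_u(H)\big)^{1/2}+N^{3/2}H^{-3/4}+N^{9/8}H^{-1/4}\Big).
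\end{equation}

Now assume \eqref{hyp}. We absorb $e(nx)$ into $u_n$. By dyadic subdivision, it suffices to treat the range $N\le n\le v<2N$, where $N$ is a large power of $2$. Take
\[
H=\lceil N^{(1-2\delta)/\kappa}\rceil .
\]
Then $H\ll N^{1-2\delta}$ and $p_u(H)\ll CN^{1-2\delta}$. The two terms in the definition of $\delta$ give, respectively,
\[
NH^{-3/2}\le N^{-2\delta}\qquad\text{and}\qquad N^{1/4}H^{-1/2}\le N^{-2\delta}.
\]
Hence $\mathcal E/H\ll N^{-2\delta}$, and \eqref{finite} gives \eqref{mainf}.

On $[N,2N[$ we have $\tau^\sharp=\tau_Q$ with $Q=N^\theta\le N^{1/6}$. Moreover,
\[
QN^{1/2}/H=Q\,(N^{1/4}H^{-1/2})^2\le N^{\theta-4\delta}\le N^{-\theta}.
\]
By Proposition \ref{bal}, we may apply Proposition \ref{rep} to $b=\tau-\tau_Q$ with $B\ll N^\eps$ and $D\ll HN^{-\theta+\eps}$. This gives \eqref{maint}.\fin

\section{Wilton's series and interval exchanges}\label{seccons}

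\subsection{Proof of Proposition \ref{series}}

Let $V(x,v)$ be the sum in \eqref{maint}. The left side of \eqref{eqn} is
\[
\sum_{n\le v}\frac{\tau(n)-\tau^\sharp(n)}nu_ne(nx)=\frac{V(x,v)}v+\int_1^vV(x,\xi)\frac{d\xi}{\xi^2}.
\]
Thus \eqref{eqn} holds with
\[
\Fgot_u(x)=\int_1^\infty V(x,\xi)\frac{d\xi}{\xi^2}.
\]
The derivative in $x$ of the left side of \eqref{eqn} is $2\pi iV(x,v)$. Hence
\[
\Fgot_u(x)-\Fgot_u(x')\ll v^{-\theta/2+\eps}\big(1+v|x-x'|\big),
\]
and the choice $v=|x-x'|^{-1}$ gives the H\"older continuity.

Under the last hypothesis of the proposition, take $\theta=\min(2\delta,2\eta/3)$. Expanding the Ramanujan sums and summing by parts, we find
\[
\sum_{n\le v}\tau^\sharp(n)u_ne(nx)\ll v^{1-\eta+\theta+\eps}\le v^{1-\theta/2+\eps}.
\]
By \eqref{maint}, this bound also holds with $\tau$ in place of $\tau^\sharp$. Uniform convergence follows by partial summation.\fin

\smallskip

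To compare with Proposition \ref{wilton}, take $u=1$ and $\theta=1/6$. If $\|x+a/q\|\ge q^{-4}$, the innermost sum in \eqref{eqn} converges and is $O(q^{-2}\log2q)$ uniformly in $v$. These fractions therefore make a convergent contribution. For the remaining ones with $q\ge2$, the fraction $-a/q$ is, modulo $1$, a convergent of $x$.

\subsection{Proof of Proposition \ref{iet}}

We have $F(y)=F(0)+\int_{]0,1[}[s\le y]\,dF(s)$. By linearity, it suffices to treat $u_n=[s\le S^n\omega]$, uniformly for $0\le s<1$.

Let $\mathcal D$ consist of $s$ and the $d-1$ interior endpoints of the exchanged intervals. The points of the sets $S^{-h}\mathcal D$, $0\le h<H$, cut $[0,1[$ into at most $dH+1$ intervals closed on the left. By induction on $h<H$, the map $S^h$ is a translation on each of them, and the image has no point of $\mathcal D$ in its interior. The vector $([s\le S^hy])_{0\le h<H}$ is therefore constant as $y$ ranges over each interval. Thus $p_u(H)\le2dH$, and Proposition \ref{main} applies with $\kappa=1$.\fin

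\section{Proof of Proposition \ref{primes}}\label{secprimes}

\subsection{Bilinear sums}

We use Proposition 2 of Mauduit and Rivat \cite{MR}, in the case of the sequence $\rs$. It provides a constant $\eta>0$, which we may take at most $1/10$, such that
\begin{equation}\label{mr}
\sum_{2^{i-1}\le m<2^i}\ \sum_{2^{j-1}\le n<2^j}a_mb_n\rs(mn)e(mnx)\ll2^{(1-\eta)(i+j)}
\end{equation}
for $1\le i\le j\le3i$, uniformly for $x\in\R$ and $|a_m|,|b_n|\le1$.

If $j>3i$, put $i'=\lceil j/3\rceil$. Since $\rs(2n)=\rs(n)$, we may replace $m$ by $2^{i'-i}m$ and $x$ by $2^{i-i'}x$, completing the coefficients by zeros. The sum is then $O(2^{4(1-\eta)j/3})$, by \eqref{mr} for the pair $(i',j)$.

Put $U=X^{1/4-\eta/2}$. Dyadic subdivision now gives
\begin{equation}\label{typeii}
\sum_{\substack{m,n\le X/U\\ mn\le X}}a_mb_n\rs(mn)e(mnx)\ll X^{1-\eta/3+\eps}.
\end{equation}
Here the condition $mn\le X$ is removed, at the cost of a logarithm, by integrating in $x$ against the Dirichlet kernel.

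\subsection{Linear sums}

For $d\ge1$, a block of length $H$ of the sequence $m\mapsto\rs(dm)$ is determined by a block of length $dH$ of $\rs$. Hence $u_m=\rs(dm)e(dmx)$ satisfies $p_u(H)\ll dH$. We apply \eqref{finite} on dyadic ranges, with $H=\lceil N^{2/3+\eta/4}\rceil$. This gives
\[
\sum_{m\le v}\lambda(m)\rs(dm)e(dmx)\ll v^\eps\big(d^{1/2}v^{5/6+\eta/8}+v^{1-3\eta/16}\big).
\]
Summing over $d$, we obtain
\begin{multline}\label{typei}
\sum_{d\le U}\max_{v\le X/d}\Big|\sum_{m\le v}\lambda(m)\rs(dm)e(dmx)\Big|\\
\ll X^\eps\Big(X^{5/6+\eta/8}U^{2/3}+X(U/X)^{3\eta/16}\Big)\ll X^{1-\eta/8}.
\end{multline}

\subsection{Conclusion}

Let $\Lambda_f$ and $\lambda^*$ be the Dirichlet coefficients of $-L'(s,f)/L(s,f)$ and of $1/L(s,f)$. Both are $O(n^\eps)$, and $\Lambda_f(p)=\lambda(p)\log p$. We indicate restriction to $n\le U$ or to $n>U$ by a subscript. Since $\lambda\log=\Lambda_f*\lambda$, Vaughan's identity reads
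\[
\Lambda_f=\Lambda_{f,\le}+\lambda^*_\le*(\lambda\log)-(\lambda^*_\le*\Lambda_{f,\le})*\lambda+\Lambda_{f,>}*(\lambda^*_>*\lambda).
\]
We multiply by $\rs(n)e(nx)$ and sum over $n\le X$.

The first term contributes $O(UX^\eps)$. The second is bounded by \eqref{typei} and partial summation. In the third, the factor $\lambda^*_\le*\Lambda_{f,\le}$ is supported on $d\le U^2\le X/U$. We use \eqref{typei} for $d\le U$ and \eqref{typeii} for $d>U$. In the fourth, both variables exceed $U$, so both are at most $X/U$ and \eqref{typeii} applies. Altogether,
\[
\sum_{n\le X}\Lambda_f(n)\rs(n)e(nx)\ll X^{1-\eta/8+\eps}.
\]
Proper prime powers contribute $O(X^{1/2+\eps})$. Partial summation gives the proposition with $c=\eta/9$.\fin

\end{document}
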